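\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\diff}{{\rm d}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{The absorption time of lambda-coalescents\\ with or without dust}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the absorption time $\tau_n$ of a lambda-coalescent
without restricting the driving measure near zero. We show that $\tau_n$
always stays within bounded $L^1$-distance of a passage time of a L\'evy
process with state-dependent drift. Under an integrability condition near
one we determine the small exponential moments of $\tau_n$, uniformly in $n$.
This yields a law of large numbers, and necessary and sufficient conditions
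for weak convergence, with and without scaling. In particular, the normal,
stable and Mittag-Leffler limits known in the presence of dust extend to
dust-free coalescents, and a conjecture of Kersting and Wakolbinger is proved.
\end{abstract}
\noindent Keywords: absorption time, coupling, dust, exponential moments,
lambda-coalescent, L\'evy process, stable limits.

\section{Introduction}

Let $\nu$ be a nonzero measure on $(0,1)$ such that
$\Lambda(\diff x)=x^2\nu(\diff x)$ is finite. In the lambda-coalescent of
Pitman \cite{Pit} and Sagitov \cite{Sag}, any given $k$ out of $m$ existing
clusters merge at rate
$$\lambda_{m,k}=\int_0^1x^k(1-x)^{m-k}\nu(\diff x),\qquad 2\le k\le m.$$
We write $N_n(t)$ for the number of clusters at time $t$ when there are $n$
at the start. Our subject is the {\it absorption time}
$\tau_n=\inf\{t:N_n(t)=1\}$. If the coalescent comes down from infinity, then
$\tau_n$ has a finite limit. The same happens when $\Lambda$ is given an atom
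at $0$ or $1$, which is why such atoms are left out.

At the other extreme are the coalescents with dust, for which
$\int x\,\nu(\diff x)<\infty$. In this case
$\Phi(z)=\int(1-(1-x)^z)\nu(\diff x)$ is the Laplace exponent of a
subordinator $S$. Let $T_y$ be its passage time through level $y$. Gnedin,
Iksanov and Marynych \cite[Theorem 4.3]{GIM}, extending \cite{GIMoe}, proved
that $\tau_n$ and $T_{\log n}$ have the same limit laws, provided that
\begin{equation}\label{GIMcond}
\sum_{m\ge1}\Phi(m)/m^2<\infty .
\end{equation}
Kersting, Schweinsberg and Wakolbinger \cite{KSW} found that without
\eqref{GIMcond} the subordinator has to be corrected by a drift. Building on
this, Kersting and Wakolbinger \cite{KW} obtained a central limit theorem for
all coalescents with dust and ${\rm Var}\,S_1<\infty$, with a centering which
may differ from that of $T_{\log n}$. They remarked that non-normal limits
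should also be accessible in the dust case. Large deviations for beta
coalescents were studied by V\'echambre \cite{Vec}.

Much less is known about coalescents which stay infinite but have no dust.
For the Bolthausen--Sznitman coalescent, $\tau_n-\log\log n$ has a Gumbel
limit \cite{GM}. For general $\nu$ in this class, the law of large numbers of
\cite{KW} says only that $\tau_n/\log n\to0$ (see \cite{HM} for the mean).
The scaling limits of M\"ohle and Vetter \cite{MV} describe $N_n$ on bounded
time intervals, so they do not reach $\tau_n$.

The present paper treats all three classes together. Theorem \ref{coupling}
extends the theorem of \cite{GIM} to arbitrary $\nu$. Theorem \ref{mgf} gives
the exponential moments of $\tau_n$, and Theorem \ref{main} turns them into
criteria for weak convergence. The outcome is simplest when
$${\tt s}^2:=\int_0^1|\log(1-x)|^2\,\nu(\diff x)<\infty,$$
a condition which restricts $\nu$ only near $1$. Put
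$$v(y)=\int_0^1\Big(|\log(1-x)|-\frac{1-(1-x)^{e^y}}{e^y}\Big)\nu(\diff x),$$
\begin{equation}\label{ab}
b_n=\int_0^{\log n}\frac{\diff y}{v(y)},\qquad
a_n^2={\tt s}^2\int_0^{\log n}\frac{\diff y}{v(y)^3}.
\end{equation}
{\it If $a_n\to\infty$, then $(\tau_n-b_n)/a_n$ is asymptotically standard
normal. Otherwise $\tau_n-b_n$ converges weakly to a law with bounded
density.} With dust, the first alternative holds and is the theorem of
\cite{KW}.

Both alternatives occur among the dust-free coalescents which stay infinite.
Consider the family
\begin{equation}\label{family}
\Lambda(\diff x)=(1+|\log x|)^{-\gamma}\diff x,\qquad 0<\gamma\le1,
\end{equation}
which was left open in \cite{KW}, with the conjecture that $\tau_n$ is of
order $(\log n)^\gamma$ for $\gamma<1$. We obtain
$\tau_n/(\log n)^\gamma\to(1-\gamma)/\gamma$ in probability, together with
the following list.
\begin{itemize}
\item[(i)] Case $0<\gamma<2/3$. The variables $\tau_n-b_n$ converge weakly
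without scaling.
\item[(ii)] Case $\gamma=2/3$. The limit is normal, with
$a_n^2\sim({\tt s}^2/27)\log\log n$.
\item[(iii)] Case $2/3<\gamma<1$. The limit is normal, with
$a_n^2\sim{\tt s}^2\frac{(1-\gamma)^3}{3\gamma-2}(\log n)^{3\gamma-2}$.
\item[(iv)] Case $\gamma=1$. The limit is normal, with
$b_n\sim\log n/\log\log n$ and $a_n^2\sim{\tt s}^2\log n/(\log\log n)^3$.
\end{itemize}
When ${\tt s}^2=\infty$ we find stable limits of every index in $(0,2]$,
Mittag-Leffler limits, and a family of limit laws with bounded support. We do
not identify the limit law in the cases which need no scaling, and we do not
consider the number of collisions.

\section{The coalescent and its occupation times}

Throughout, $c$ denotes a positive constant which depends only on $\nu$ and
may vary between occurrences. We abbreviate $u=u(x):=|\log(1-x)|$ and set
$$p_z(x):=\frac{1-(1-x)^z}{z}=\int_0^x(1-t)^{z-1}\diff t,\qquad
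g(y):=\int_0^1\big(x-p_{e^y}(x)\big)\nu(\diff x)$$
for $z\ge1$ and $y\ge0$. For $y<0$ let $g(y):=0=g(0)$. Since
$0\le-\partial_zp_z(x)\le x^2$, the function $g$ is finite, nondecreasing and
locally Lipschitz. Its limit $g(\infty)=\int x\,\nu(\diff x)$ is finite
exactly when there is dust.

Let $\mu:=\int(u-x)\nu(\diff x)$ if this integral is finite, and $\mu:=1$
otherwise. In agreement with the Introduction, define
$$v(y):=g(y)+\mu,\qquad B(y):=\int_0^y\frac{\diff z}{v(z)},\qquad
b_n:=B(\log n).$$
The function $B$ is concave, and $y/v(y)\le B(y)\le y/\mu$.

We realize $N_n$ by means of a Poisson process of atoms $(t,x)$ with
intensity $\diff t\times\nu(\diff x)$, as in \cite{Pit}. At an atom $(t,x)$
each cluster is marked independently with probability $x$, and the marked
clusters merge. The atom thus turns $m$ clusters into
$$N':=m-J+1(J\ge1)$$
clusters, where $J$ is binomial with parameters $(m,x)$. For $j<m$ the jump
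rates of $N_n$ are $q_{m,j}=\int\mmp(N'=j)\nu(\diff x)$, and
$\sum_j(m-j)q_{m,j}=m\,g(\log m)$. By Schweinsberg's criterion \cite{Sch}, the
coalescent stays infinite iff $\sum_{m\ge2}1/(m\,g(\log m))=\infty$, that is,
iff $b_n\to\infty$.

For $m\ge2$ define $\xi$ and $\rho_m$ by
$$\log N'=\log m-u+\xi,\qquad \rho_m(x):=\frac{x\,p_m(x)}{1-x}.$$
Our first lemma adapts a binomial estimate from \cite[Section 3]{KSW}.

\begin{lemma}\label{onestep}
For $m\ge2$ and $x\in(0,1)$ we have $\me\xi^2\le2\rho_m(x)$ and
$|\me\xi-p_m(x)|\le\rho_m(x)$.
\end{lemma}
\begin{proof}
The variable $Z:=e^\xi=N'/(m(1-x))$ has mean $1+p_m+\rho_m$. From
$$\frac1{N'}=\frac1{m-J+1}+\frac{1(J=0)}{m(m+1)},\qquad
\me\frac1{m-J+1}=\frac{1-x^{m+1}}{(m+1)(1-x)},$$
we get $\me Z^{-1}\le1-p_{m+1}\le1-(1-x)p_m$. Hence
$\me(Z+Z^{-1}-2)\le\rho_m+xp_m\le2\rho_m$. Both claims follow, because
$\xi^2$ and $Z-1-\xi$ lie between $0$ and $Z+Z^{-1}-2$.
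\end{proof}

In state $m\ge2$ we call $x$ {\it moderate} if $u\le\log m$, that is
$x\le1-1/m$, and {\it giant} otherwise. A giant $x$ exceeds $1/2$. For
moderate $x$ the bound $p_m\le\min(x,1/m)$ gives $\rho_m\le2x^2$, so that
\begin{equation}\label{rho}
\rho_m(x)\le2x\sqrt{\rho_m(x)}.
\end{equation}
Errors will be measured in the norm
$$\|f\|:=\sum_{i\ge0}\ \max_{m\in I_i}\frac{|f(m)|}{v(\log m)},\qquad
I_i:=\{m:\ i<\log m\le i+1\}.$$
Functions to which it is applied are taken to vanish at $m=1$.

\begin{lemma}\label{rnorm}
The function $r(m):=\int_{x\le1-1/m}x\sqrt{\rho_m(x)}\,\nu(\diff x)$
satisfies $\|r\|<\infty$.
\end{lemma}
\begin{proof}
By concavity of the integrand,
$$x-p_m=\int_0^x\big(1-(1-t)^{m-1}\big)\diff t
\ge\frac x2(m-1)p_{m-1}\ge\frac m4\,xp_m.$$
Therefore $\int_{x\le1/2}\rho_m\,\diff\nu\le8g(\log m)/m$. By the
Cauchy--Schwarz inequality, the range $x\le1/2$ contributes at most
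$c\,(g(\log m)/m)^{1/2}$ to $r(m)$, and this function has finite norm. For
moderate $x>1/2$ the integrand is at most $e^{(u-\log m)/2}$. This range adds
to the norm at most
$$\frac1\mu\int_{x>1/2}\ \sum_{i\ge u-1}e^{(u-i)/2}\,\nu(\diff x)
\le c\,\nu((1/2,1)).\qedhere$$
\end{proof}

It was shown in \cite{KSW} that the mean time spent in a set like $I_i$ is
bounded. Without dust we need to gain a factor $1/v$, and we need the bound
for modified chains as well.

\begin{lemma}\label{occ}
Let $\tilde N$ be a nonincreasing Markov chain on $\{1,2,\dots\}$ with jump
rates $\tilde q_{m,j}\ge(j/m)q_{m,j}$. Then, for every initial state and
every $f$,
$$\me\int_0^\infty|f(\tilde N(t))|\,\diff t\le c\,\|f\|.$$
In particular, $\me\tau_m\le c(1+\log m)$.
\end{lemma}
\begin{proof}
In state $m\ge2$ the chain decreases at mean rate at least $mh_m$, where
$$h_m:=\int_0^1\me\Big[\Big(1-\frac{N'}m\Big)\frac{N'}m\Big]\nu(\diff x)>0.$$
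Fatou's lemma gives $\liminf h_m\ge\int x(1-x)\nu(\diff x)>0$, so
$\inf_mh_m>0$. Since $(m-N')^2\le J(J-1)$, we also have
$h_m\ge g(\log m)-\lambda_{2,2}$. Together these bounds yield
$v(\log m)\le c\,h_m$.

The process $\min(\tilde N,e^{i+1})$ is nonincreasing, and its total decrease
is at most $e^{i+1}$. While $\tilde N=m\in I_i$, it decreases at mean rate at
least $e^ih_m$. Hence
$$\me\int_0^\infty1(\tilde N(t)\in I_i)\,v(\log\tilde N(t))\,\diff t\le c.$$
Multiply by $\max_{m\in I_i}|f(m)|/v(\log m)$ and sum over $i$. For the last
claim, take for $f$ the indicator of $\{2,\dots,m\}$.
\end{proof}

\section{Coupling with a L\'evy process}

Without dust the jumps $u(x)$ are not summable, so there is no subordinator.
However, the same atoms define a L\'evy process
\begin{equation}\label{L}
L_t:=\lim_{\epsilon\downarrow0}\Big(\sum_{(t',x):\ t'\le t,\ x>\epsilon}u(x)
-t\int_{x>\epsilon}x\,\nu(\diff x)\Big).
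\end{equation}
It is the compensated sum of the $x$'s plus the ordinary sum of the positive
terms $u-x$. Up to sign, it drives the limit processes in \cite{MV}. For
$y\ge0$ let $Y$ solve
\begin{equation}\label{Y}
Y_t=y-L_t-\int_0^tg(Y_{t'})\,\diff t',\qquad\text{and put}\quad
\widehat T_y:=\inf\{t:Y_t<0\}.
\end{equation}
The equation has a unique global solution path by path, since $g$ is locally
Lipschitz and $0\le g(Y_t)\le g(y-L_t)$. In the dust case, $Y$ coincides up
to time $\widehat T_y$ with the drifted subordinator of \cite{KSW}.

Replacing the terms $u-x$ by $\min(u-x,1)$ produces a L\'evy process below
$L$, with bounded jumps and positive mean. Since $Y\le y-L$, Wald's identity
for that process gives
\begin{equation}\label{ET}
\me\widehat T_y\le c(1+y).
\end{equation}

\begin{thm}\label{coupling}
For every $\nu$,
$$\sup_{n\ge2}\ \me\big|\tau_n-\widehat T_{\log n}\big|<\infty.$$
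Consequently, for any $a_n\to\infty$ and $d_n\in\mr$, the variables
$(\tau_n-d_n)/a_n$ and $(\widehat T_{\log n}-d_n)/a_n$ have the same weak
limit whenever one of them has a limit.
\end{thm}
\begin{proof}
Write $N=N_n$ and $\widehat T=\widehat T_{\log n}$. Let $\zeta$ be the first
time $t\le\tau_n$ of an atom which is giant for the state $N(t-)$, with
$\zeta=\infty$ if there is none. Put $\sigma:=\min(\zeta,\tau_n)$.

Let $M$ be the compensated sum of the variables $\xi$ over the moderate
atoms, stopped at $\sigma$. By Lemma \ref{onestep} and \eqref{rho}, its
predictable quadratic variation grows at rate at most $4r(N(t))$. Lemmas
\ref{rnorm} and \ref{occ} and Doob's inequality give $\me\sup_tM_t^2\le c$.
Next put
$$f(m):=\int_{x\le1-1/m}(\me\xi-p_m)\,\diff\nu-\int_{x>1-1/m}p_m\,\diff\nu.$$
Then $|f(m)|\le2r(m)+c/m$, so $\|f\|<\infty$. Thus the process
$$A_t:=M_t+\int_0^{\min(t,\sigma)}f(N(t'))\,\diff t'$$
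satisfies $\me A^*\le c$, where $A^*:=\sup_t|A_t|$.

The difference $\log N(t)-\log n$ is the sum of $\xi-u$ over the atoms up to
time $t$, and only finitely many terms are nonzero. Restrict this sum to
$x>\epsilon$, add the expression in \eqref{L}, and let $\epsilon\downarrow0$.
For $t\le\sigma$ with $t<\zeta$ we obtain
\begin{equation}\label{D}
D_t:=\log N(t)-Y_t=A_t+\int_0^t\big(g(Y_{t'})-g(\log N(t'))\big)\diff t'.
\end{equation}
Whenever the integral exceeds $A^*$ we have $D_t>0$, so its integrand is
nonpositive. Hence the integral never exceeds $A^*$. By symmetry it never
falls below $-A^*$. It follows that $|D_t|\le2A^*$ for all these $t$.

If $\sigma<\zeta$, then $N(\sigma)=1$ and $Y_\sigma\le2A^*$. If
$\sigma=\zeta$, then $Y$ jumps down by more than $\log N(\sigma-)$, so again
$Y_\sigma\le2A^*$. A giant atom leaves on average at most $m(1-x)+1<2$
clusters, whence $\me N(\sigma)\le2$. Finally, on the event
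$\{\widehat T<\sigma\}$ we have $\log N(\widehat T)\le2A^*$. The strong Markov
property, Lemma \ref{occ} and \eqref{ET} now give
$$\me(\tau_n-\sigma)\le c,\qquad
\me(\widehat T-\sigma)^+\le c\,\me(1+2A^*),$$
$$\me(\sigma-\widehat T)^+\le
\me\big[(\tau_n-\widehat T)1(\widehat T<\sigma)\big]\le c\,\me(1+2A^*).$$
Adding the three bounds completes the proof.
\end{proof}

The same proof recovers the theorem of \cite{GIM} in $L^1$ form. In the dust
case, replace $g$ in \eqref{Y} by the constant $g(\infty)$, so that $Y=y-S$.
The integrand in \eqref{D} becomes $\Phi(N)/N$. The function $\Phi(m)/m$ is
decreasing, so it has finite norm under \eqref{GIMcond}, and the integral can
be included in $A$. Therefore $\sup_n\me|\tau_n-T_{\log n}|<\infty$.

\section{Exponential moments of the absorption time}

Our assumption in this section is
\begin{equation}\label{E}
\int_0^1B\big(|\log(1-x)|\big)\,\Lambda(\diff x)<\infty.
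\end{equation}
It holds whenever $\int|\log(1-x)|\Lambda(\diff x)<\infty$, whatever the
behaviour of $\nu$ near $0$. Without dust it also admits heavier tails.

The Laplace exponent of $L$,
$$\phi(s):=\int_0^1\big(1-(1-x)^s-sx\big)\nu(\diff x),\qquad s\ge0,$$
is continuous and strictly concave, with $\phi(0)=\phi(1)=0$. Let
$s_*\in(0,1)$ be its maximizer, and let $\theta_*:=\phi(s_*)$. For $y\ge0$ the
function
$$\kappa_y(s):=s\,g(y)+\phi(s)
=\int_0^1\big(1-e^{-su}-s\,p_{e^y}(x)\big)\nu(\diff x)$$
is strictly increasing on $[0,s_*]$. For $0<\theta\le\theta_*$ define
$s_\theta(y)\in(0,s_*]$ and $C_n(\theta)$ by
$$\kappa_y(s_\theta(y))=\theta,\qquad
C_n(\theta):=\int_0^{\log n}s_\theta(y)\,\diff y.$$
Then $s_\theta$ is continuous and nonincreasing,
$s_\theta(y)\le\theta/g(y)$, and $s_\theta(0)\to0$ as $\theta\downarrow0$.

We shall show that $m\mapsto\exp C_m(\theta)$, slightly smoothed, is almost
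an eigenfunction of the generator of $N_n$, in the manner of the WKB method.
Fix $k\ge1$ and $\theta\le\theta_*$. Put $y_0:=\log k$ and
$\eta:=s_\theta(y_0)$, and for $y\in\mr$ define
$$s(y):=s_\theta(\max(y,y_0)),\qquad \bar s(y):=\int_{y-1}^ys(z)\,\diff z,
\qquad G(y):=\int_{y_0}^{\max(y,y_0-1)}\bar s(z)\,\diff z.$$
The function $\bar s$ is nonincreasing, and
$s(y)\le\bar s(y)\le s(y-1)\le\eta$. The function $G$ is nondecreasing and
$\eta$-Lipschitz, with values in $[-\eta,0]$ on $(-\infty,y_0]$. Let
$F(m):=e^{G(\log m)}$, and set
$$\varepsilon(m):=\theta+\sum_{j<m}q_{m,j}\Big(\frac{F(j)}{F(m)}-1\Big)
\quad(m>k),\qquad\varepsilon(m):=0\quad(m\le k).$$

\begin{lemma}\label{eigen}
We have $\|\varepsilon\|\le c\,\omega(\eta)$, where
$$\omega(\eta):=\eta+\phi(\eta)
+\int_{x>1/2}(1+B(u))\min(1,\eta u)\,\nu(\diff x).$$
Under \eqref{E}, $\omega(\eta)\to0$ as $\eta\downarrow0$.
\end{lemma}
\begin{proof}
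The last claim holds by dominated convergence. For $m>k$ write $y=\log m$ and
$H(z):=e^{G(z)-G(y)}$, $z\le y$. Then
$$\varepsilon(m)=\theta+\int\big(\me H(y-u+\xi)-1\big)\diff\nu
=R_0+\int R_1\,\diff\nu+\int R_2\,\diff\nu,$$
where
\begin{align*}
R_0&:=\kappa_y(s(y))-\kappa_y(\bar s(y)),\\
R_1&:=\me H(y-u+\xi)-H(y-u)-\bar s(y)\,p_m(x),\\
R_2&:=H(y-u)-e^{-\bar s(y)u}.
\end{align*}
We estimate the three terms as functions of $m>k$.

\smallskip
{\it The term $R_0$.} For $m\in I_i$,
$$|R_0|\le g(y)\big(s(i-1)-s(i+1)\big)+\phi(s(i-1))-\phi(s(i+1)).$$
Dividing by $v(y)$ and summing over $i$ gives
$\|R_0\|\le2\eta+2\phi(\eta)/\mu$.

\smallskip
{\it The term $R_1$.} We have $H'(y)=\bar s(y)$, and $0\le H'\le\eta$ almost
everywhere on $(-\infty,y]$. On $[y-1,y]$ we have
$|H''|\le|\bar s'|+\bar s^2\le2\eta$. Hence
$|H'(z)-\bar s(y)|\le2\eta\min(1,y-z)$ for almost all $z\le y$, and so
$$|H(y-u+\xi)-H(y-u)-\bar s(y)\xi|\le2\eta\,|\xi|\big(\min(1,u)+|\xi|\big).$$
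Note that $\min(1,u)\le2x$. For moderate $x$, Lemma \ref{onestep} and
\eqref{rho} therefore give $|R_1|\le c\,\eta\,x\sqrt{\rho_m(x)}$. By Lemma
\ref{rnorm}, such $x$ contribute at most $c\eta$ to the norm.

For giant $x$ we have $y-u<0\le y-u+\xi\le y$. Thus
$\me H(y-u+\xi)-H(y-u)$ lies in $[0,1-e^{-\eta u}]$, while
$0\le\bar s(y)p_m\le\eta x$. It follows that $|R_1|\le\min(1,\eta u)$. A given
$x$ can be giant for some $m\in I_i$ only if $x>1/2$ and $i<u$. Since
$\sum_{0\le i<u}1/v(i)\le B(u)+1/\mu$, giant $x$ contribute at most
$c\,\omega(\eta)$.

\smallskip
{\it The term $R_2$.} Fix $x$, and suppose first that $u\le1$. For $m\in I_i$
we have $|\bar s'|\le s(i-2)-s(i+1)$ on $[y-1,y]$. Therefore
$$|R_2|\le\int_{y-u}^y\big(\bar s(z)-\bar s(y)\big)\diff z
\le u^2\big(s(i-2)-s(i+1)\big).$$
This gives $\|R_2\|\le3\eta u^2/\mu$, and $\int_{u\le1}u^2\diff\nu<\infty$.

Now let $u>1$ and $l:=\lceil u\rceil$. Any $l+1$ consecutive terms of the
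sequence $(1/v(i))_{i\ge0}$ sum to at most $B(u)+2/\mu$. Only the sets $I_i$
with $i\ge i_0:=\lfloor y_0\rfloor$ contain states $m>k$. For
$i_0\le i\le i_0+l$ we use $|R_2|\le1-e^{-\eta u}$. For $i>i_0+l$ we have
$y-u>y_0$, so $G(y)-G(y-u)$ lies between $\bar s(y)u$ and $\bar s(y-u)u$. With
$E_j:=e^{-\bar s(j)u}$ this yields
$$|R_2|\le E_{i+1}-E_{i-l}=\sum_{j=i-l}^i(E_{j+1}-E_j).$$
The increments $E_{j+1}-E_j$ are nonnegative and sum to at most
$1-e^{-\eta u}$. Each of them occurs for at most $l+1$ consecutive values of
$i$. Altogether
$$\|R_2\|\le2\big(B(u)+2/\mu\big)\min(1,\eta u).$$
Since $u>1$ implies $x>1/2$, integration over $x$ finishes the proof.
\end{proof}

Let $\tau_{n,k}:=\inf\{t:N_n(t)\le k\}$, so that $\tau_{n,1}=\tau_n$.

\begin{thm}\label{mgf}
Assume \eqref{E}. For every $\delta>0$ there is $\eta_0>0$ such that
$$\big|\log\me e^{\theta\tau_{n,k}}-C_n(\theta)+C_k(\theta)\big|\le\delta$$
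whenever $1\le k\le n$, $0<\theta\le\theta_*$ and
$s_\theta(\log k)\le\eta_0$. In particular,
$$\lim_{\theta\downarrow0}\ \sup_{n\ge1}
\big|\log\me e^{\theta\tau_n}-C_n(\theta)\big|=0.$$
\end{thm}
\begin{proof}
Let $\tilde N$ start at $n$ and have rates
$\tilde q_{m,j}:=q_{m,j}F(j)/F(m)$. Let $\tilde\tau$ be its entrance time to
$\{1,\dots,k\}$. In a state $m>k$, the total jump rate of $\tilde N$ equals
that of $N_n$ plus $\varepsilon(m)-\theta$. Comparing the densities of a path
under the two chains, we find
\begin{equation}\label{tilt}
\me e^{\theta\tau_{n,k}}=F(n)\,\me\bigg[\frac1{F(\tilde N(\tilde\tau))}
\exp\int_0^\infty\varepsilon(\tilde N(t))\,\diff t\bigg].
\end{equation}

Lemma \ref{occ} applies to $\tilde N$, because
$F(j)/F(m)\ge(j/m)^\eta\ge j/m$. By Lemma \ref{eigen}, the variable
$U:=\int_0^\infty|\varepsilon(\tilde N(t))|\,\diff t$ has mean at most
$d:=c\,\omega(\eta)$, whatever the initial state. The Markov property then
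gives $\me U^j\le j!\,d^j$ (Khas'minskii's lemma). For $d<1$ we get
$\me e^U\le1/(1-d)$, and Jensen's inequality gives $\me e^{-U}\ge e^{-d}$.

Furthermore, $e^{-\eta}\le F(\tilde N(\tilde\tau))\le1$ and
$$0\le\log F(n)-C_n(\theta)+C_k(\theta)
\le\int_{y_0}^\infty\big(s(y-1)-s(y)\big)\diff y\le\eta.$$
By \eqref{tilt}, the quantity to be estimated is at most $2\eta-\log(1-d)$.
This bound tends to $0$ with $\eta$.
\end{proof}

\section{Limit laws}

\subsection{Preliminaries}

For $z>0$ set
$$V_z(s):=z\phi(s)-\phi(zs),\qquad
Q_{n,z}(\theta):=\int_0^{\log n}V_z\Big(\frac\theta{v(y)}\Big)
\frac{\diff y}{v(y)},\qquad n\le\infty.$$
We omit the index $z$ when $z=2$. Thus
$$V(s)=\int_0^1\big(1-(1-x)^s\big)^2\nu(\diff x),$$
and $Q_n$ plays the role of a truncated variance. For finite $n\ge2$, the
function $Q_n$ is continuous and increasing, and $Q_n(0)=0$. For $z\ge1$,
\begin{equation}\label{doubling}
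V(zs)\le z^2V(s),\qquad Q_n(z\theta)\le z^2Q_n(\theta).
\end{equation}

We have $V_z(s)=\int\chi_z(su)\,\diff\nu$, where
$\chi_z(w):=z(1-e^{-w})-(1-e^{-zw})$. For fixed $z\ne1$ the function $\chi_z$
has constant sign, $|\chi_z(w)|\asymp\min(1,w^2)$, and
$w\chi_z'(w)/\chi_z(w)$ is bounded. Consequently,
\begin{equation}\label{Vreg}
|V_z|\asymp V,\qquad V_z(s')\sim V_z(s)\quad\text{as }s'/s\to1.
\end{equation}
Finally, put $\psi(s):=\mu s-\phi(s)$. Then $\kappa_y(s)=s\,v(y)-\psi(s)$, so
\begin{equation}\label{lin}
s_\theta(y)-\frac\theta{v(y)}=\frac{\psi(s_\theta(y))}{v(y)}.
\end{equation}

\begin{lemma}\label{local}
Fix $z\ne1$. Let $\theta$ and $y$ vary, with $\theta,z\theta\le\theta_*$, in
such a way that $t:=\theta/v(y)\to0$ and $\psi(wt)/\theta\to0$ for every
$w>0$. Then
$$s_\theta(y)\sim t,\qquad s_{z\theta}(y)-zs_\theta(y)\sim V_z(t)/v(y).$$
\end{lemma}
\begin{proof}
The concave functions $w\mapsto\kappa_y(wt)/\theta=w-\psi(wt)/\theta$ converge
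to the identity. Hence $s_\theta(y)\sim t$ and $s_{z\theta}(y)\sim zt$. By
concavity, their derivatives $\kappa_y'(wt)/v(y)$ converge to $1$, locally
uniformly in $w>0$. Now apply the mean value theorem to the identity
$$\kappa_y(s_{z\theta}(y))-\kappa_y(zs_\theta(y))=V_z(s_\theta(y)),$$
and use \eqref{Vreg}.
\end{proof}

\begin{lemma}\label{global}
Assume \eqref{E} and fix $z>0$. As $\theta\downarrow0$, uniformly in $n$,
\begin{align}
C_n(\theta)&=(1+o(1))\,\theta b_n+o(1),\label{C1}\\
C_n(z\theta)-zC_n(\theta)&=(1+o(1))\,Q_{n,z}(\theta)+o(1).\label{C2}
\end{align}
If $\psi(s)/V(s)\to\alpha\in\mr$ as $s\downarrow0$, then also
\begin{equation}\label{C3}
C_n(\theta)-\theta b_n=(\alpha+o(1))\,Q_n(\theta)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
We shall find levels $y_\theta\ge0$ such that the hypothesis of Lemma
\ref{local} holds uniformly in $y\ge y_\theta$, and such that for every $w>0$
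\begin{equation}\label{negl}
\theta B(y_\theta)\to0,\qquad
\int_0^{y_\theta}s_{w\theta}(y)\,\diff y\to0,\qquad
\int_0^{y_\theta}V\Big(\frac\theta{v(y)}\Big)\frac{\diff y}{v(y)}\to0.
\end{equation}
All three claims then follow by integrating Lemma \ref{local} and
\eqref{lin} over $y_\theta\le y\le\log n$, with the help of \eqref{Vreg}.

If $\int(u-x)\,\diff\nu<\infty$, then $\mu=\phi'(0)$ and $\psi(s)=o(s)$, so we
may take $y_\theta=0$.

Suppose that the integral is infinite. Then \eqref{E} forces $v(y)\to\infty$,
so $B(y)=o(y)$. We have
$$\phi(s)\le cs+\int_{x>1/2}\min(1,su)\,\diff\nu,\qquad
B(y)\min(1,u/y)\le B(u),$$
the latter because $B$ is increasing and concave. By dominated convergence,
$B(y)\phi(1/y)\to0$ as $y\to\infty$. For small $\theta$ define
$y_\theta\ge1/s_*$ by $\theta^2B(y_\theta)=\phi(1/y_\theta)$. Then
$y_\theta\to\infty$ and
$$\theta B(y_\theta)=\phi(1/y_\theta)/\theta
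=\big(B(y_\theta)\phi(1/y_\theta)\big)^{1/2}\to0.$$
For $y\ge y_\theta$ we have
$t=\theta/v(y)\le\theta B(y_\theta)/y_\theta=o(1/y_\theta)$. So, for fixed $w$
and small $\theta$,
$$|\psi(wt)|/\theta\le\mu w/v(y_\theta)+\phi(1/y_\theta)/\theta\to0,$$
which is the hypothesis of Lemma \ref{local}.

The second expression in \eqref{negl} is at most
$s_{w\theta}(0)+cw\theta B(y_\theta)$, because
$s_{w\theta}\le w\theta/g\le cw\theta/v$ on $[1,\infty)$. In the third
expression the integrand is bounded and tends to $0$ pointwise. For
$y\le y_\theta$ and small $\theta$ we have
$\theta/v(y)\le\theta B(y)/y\le1/y$. Dominated convergence applies, since
\begin{align*}
\int_1^\infty\frac{V(1/y)}{v(y)}\,\diff y
&\le\int_0^1\int_1^\infty\frac{\min(1,u^2/y^2)}{v(y)}\,\diff y\,\nu(\diff x)\\
&\le\int_0^1\min\big(u^2/\mu,\,2B(u)\big)\nu(\diff x)<\infty.\qedhere
\end{align*}
\end{proof}

\subsection{Criteria for convergence}

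\begin{thm}\label{main}
Assume \eqref{E}.
\begin{itemize}
\item[\rm(a)] If the coalescent stays infinite, then $\tau_n/b_n\to1$ in
probability and in $L^1$.
\item[\rm(b)] If
$$Q_\infty(1)=\int_0^\infty V\Big(\frac1{v(y)}\Big)\frac{\diff y}{v(y)}<\infty,$$
then for suitable constants $d_n$ the variables $\tau_n-d_n$ converge weakly
to a law with bounded density. If $Q_\infty(1)=\infty$, then no choice of
$d_n$ makes $\tau_n-d_n$ tight.
\item[\rm(c)] Let $a_n\to\infty$. The variables $(\tau_n-d_n)/a_n$ converge
weakly for some choice of $d_n$ if and only if the limit
$$K(z):=\lim_{n\to\infty}Q_{n,z}(1/a_n)$$
exists and is finite for all $z>0$, and $K(0+)=0$. In this case one may take
$d_n=a_nC_n(1/a_n)$, and the limit $W$ is then determined by
$\me e^{zW}=e^{K(z)}$, $z>0$.
\end{itemize}
\end{thm}
\begin{proof}
(a) By Theorem \ref{mgf} and \eqref{C1}, $\me e^{z\tau_n/b_n}\to e^z$ for all
$z>0$. This gives uniform integrability of $\tau_n/b_n$, and convergence
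follows from Lemma \ref{cont} in the Appendix.

\smallskip
(c) Put $W_n:=\tau_n/a_n-C_n(1/a_n)$. By Theorem \ref{mgf} and \eqref{C2},
\begin{equation}\label{key}
\log\me e^{zW_n}=(1+o(1))\,Q_{n,z}(1/a_n)+o(1),\qquad z>0.
\end{equation}
Sufficiency follows from Lemma \ref{cont}.

Conversely, let $W_n':=(\tau_n-d_n)/a_n$ converge weakly to $W'$. Suppose
first that $Q_n(1/a_n)$ is bounded. By \eqref{Vreg} and \eqref{key}, every
sequence $(e^{zW_n})$ is eventually uniformly integrable, and
$\me e^{W_n}\to1$. Hence the constants $W_n-W_n'$ cannot tend to $+\infty$ or
to $-\infty$ along a subsequence. Each of their limit points $\delta$
satisfies $e^\delta\me e^{W'}=1$, so they converge. Thus $W_n$ converges
weakly to some $W$ with $\me e^W=1$, and \eqref{key} gives
$Q_{n,z}(1/a_n)\to\log\me e^{zW}$, as required. This argument is valid along
any subsequence. It also shows that $Q_n(1/a_n)\to0$ if $W'$ is constant.

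Suppose now that $Q_n(1/a_n)\to\infty$ along a subsequence. Along it, choose
$a_n'\ge a_n$ with $Q_n(1/a_n')=1$. By \eqref{doubling},
$a_n'/a_n\to\infty$, so $(\tau_n-d_n)/a_n'\to0$ in probability. The previous
paragraph yields $Q_n(1/a_n')\to0$, a contradiction.

\smallskip
(b) The last argument needs only that $(W_n')$ is tight and $a_n\ge1$. With
$a_n=1$ it proves the second assertion.

Let $Q_\infty(1)<\infty$. Then $v(y)\to\infty$. Fix $\theta=\theta_*/2$, and
put
$$d_n:=C_n(\theta)/\theta,\qquad\Delta_{n,k}:=\tau_{n,k}-d_n+d_k.$$
Lemma \ref{local} applies as $y\to\infty$. Together with \eqref{doubling} it
shows that $s_{2\theta}-2s_\theta$ is integrable on $[0,\infty)$. Also
$s_{2\theta}(\log k)\to0$. By Theorem \ref{mgf}, both
$\me e^{\theta\Delta_{n,k}}$ and $\me e^{2\theta\Delta_{n,k}}$ tend to $1$ as
$k\to\infty$, uniformly in $n\ge k$. So $e^{\theta\Delta_{n,k}}\to1$ in $L^2$,
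and
\begin{equation}\label{small}
\lim_{k\to\infty}\ \sup_{n\ge k}\mmp(|\Delta_{n,k}|>\delta)=0,\qquad\delta>0.
\end{equation}

Now write
$$\tau_n-d_n=\Delta_{n,k}+(\tau_n-\tau_{n,k})-d_k.$$
By consistency of the coalescent, $\tau_m$ is stochastically increasing in
$m$. By the strong Markov property, the nonnegative variable
$\tau_n-\tau_{n,k}$ is therefore stochastically smaller than $\tau_k$. Fixing
a large $k$ in \eqref{small}, we see that $(\tau_n-d_n)$ is tight. Moreover,
$$\mmp(\tau_n-d_n>w+\delta)\le\mmp(\tau_k-d_k>w)+\mmp(\Delta_{n,k}>\delta),
\qquad n\ge k,\ w\in\mr.$$
Let $n\to\infty$ along one weakly convergent subsequence, then $k\to\infty$
along another, and then $\delta\downarrow0$. It follows that each limit point
is stochastically smaller than any other, so all limit points coincide.

Finally, absorption from state $m\ge2$ occurs at rate
$\lambda_{m,m}\le\lambda_{2,2}$. Hence $\tau_n$ has a density bounded by
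$\lambda_{2,2}$, and the limit inherits this bound.
\end{proof}

\subsection{Normal and stable limits}

Let $\bar F(y):=\nu([1-e^{-y},1))$ be the tail of the L\'evy measure of $L$.
Assume that for some $\beta\in(0,2]$
\begin{equation}\label{DA}
\ell(y):=\int_{u\le y}u^2\,\nu(\diff x)
\quad\text{varies regularly at $\infty$ with index $2-\beta$.}
\end{equation}
For $\beta<2$ this means that $\bar F$ varies regularly with index $-\beta$.
The case $\beta=2$ includes ${\tt s}^2<\infty$. For $\beta>1$ we have
$\int u\,\diff\Lambda<\infty$, so \eqref{E} holds automatically.

\begin{thm}\label{stable}
Assume \eqref{E} and \eqref{DA}.
\begin{itemize}
\item[\rm(a)] Let $Q_\infty(1)=\infty$, and choose $a_n$ with
$Q_n(1/a_n)\to1$. Put $d_n=b_n$ if $\beta\ne1$, and $d_n=a_nC_n(1/a_n)$ if
$\beta=1$. Then $(\tau_n-d_n)/a_n$ converges weakly to the $\beta$-stable
variable $W$ given, for $z>0$, by
$$\log\me e^{zW}=\frac{z^\beta}{2^\beta-2}\quad(\beta\ne1),\qquad
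\log\me e^{zW}=\frac{z\log z}{2\log2}\quad(\beta=1).$$
\item[\rm(b)] If $Q_\infty(1)<\infty$ and $\beta\ne1$, then $\tau_n-b_n$
converges weakly to a law with bounded density.
\end{itemize}
\end{thm}
\begin{proof}
The function $|\phi''|$ is the Laplace--Stieltjes transform of $\ell$. By
\cite[Theorem 1.7.1]{BGT} it varies regularly at $0$ with index $\beta-2$.
Since $\int_0^\infty\min(t,z)w^2e^{-wt}\diff t=1-e^{-zw}$, we have
$$V_z(s)=s^2\int_0^\infty\big(z\min(t,1)-\min(t,z)\big)|\phi''(st)|\,\diff t.$$
The kernel has bounded support and is $O(t)$ at $0$. Potter's bounds
\cite[Theorem 1.5.6]{BGT} and dominated convergence give
$$\frac{V_z(s)}{s^2|\phi''(s)|}\to\frac{z^\beta-z}{\beta(\beta-1)},
\qquad s\downarrow0,$$
where the limit is read as $z\log z$ for $\beta=1$.

In case (a), $a_n\to\infty$ by \eqref{doubling}. Since $v\ge\mu$, the
criterion of Theorem \ref{main}(c) holds with
$K(z)=(z^\beta-z)/(2^\beta-2)$ for $\beta\ne1$, and with
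$K(z)=z\log z/(2\log2)$ for $\beta=1$.

It remains to adjust the centering when $\beta\ne1$. If $\beta>1$, then
$\psi(0)=\psi'(0)=0$ and $\psi''=|\phi''|$. If $\beta<1$, then
$\phi'(0+)=\infty$ and $\psi\sim-\phi$. In both cases, integrating twice by
Karamata's theorem gives
$$\psi(s)\sim\frac{s^2|\phi''(s)|}{\beta(\beta-1)}\sim\frac{V(s)}{2^\beta-2}.$$
In case (a), \eqref{C3} yields $C_n(1/a_n)-b_n/a_n\to1/(2^\beta-2)$, which
gives the stated limit. In case (b), take $\theta=\theta_*/2$. By \eqref{lin},
$$C_n(\theta)-\theta b_n
=\int_0^{\log n}\frac{\psi(s_\theta(y))}{v(y)}\,\diff y.$$
This converges, because $s_\theta(y)\sim\theta/v(y)$ and $Q_\infty(1)<\infty$.
So $b_n$ may replace the centering $C_n(\theta)/\theta$ from the proof of
Theorem \ref{main}(b).
\end{proof}

If ${\tt s}^2<\infty$, then $\beta=2$, the variable $W$ is standard normal,
and $V(s)\sim{\tt s}^2s^2$. Hence $Q_\infty(1)<\infty$ iff
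$\int_0^\infty v^{-3}\diff y<\infty$. In the divergent case, the constants
$a_n$ of \eqref{ab} satisfy $Q_n(1/a_n)\to1$. This proves the dichotomy stated
in the Introduction.

\vskip0.3cm\noindent
{\bf Example: the family \eqref{family}.} For $x=e^{-t}$, the bounds
$p_z\le1/z$ and $0\le1-p_z/x\le zx$ give
$$\big|1-p_{e^y}(x)/x-1(t<y)\big|\le e^{-|y-t|}.$$
Therefore, for $0\le\gamma\le1$,
$$v(y)=\int_0^y(1+t)^{-\gamma}\diff t+O(1).$$
Thus $v(y)\sim y^{1-\gamma}/(1-\gamma)$ for $\gamma<1$, and $v(y)\sim\log y$
for $\gamma=1$. For $0<\gamma<1$ we get
$b_n\sim\frac{1-\gamma}\gamma(\log n)^\gamma$, so Theorem \ref{main}(a) proves
the conjecture of \cite{KW}. Since ${\tt s}^2<\infty$, inserting $v$ in
\eqref{ab} gives the list (i)--(iv).

\vskip0.3cm\noindent
{\bf Example: beta$(1,b)$-coalescents.} Let
$\Lambda(\diff x)=b(1-x)^{b-1}\diff x$, $b>0$. The function
$|(1-x)^{b-1}-1|/x$ is integrable, so comparison with $\gamma=0$ above gives
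$v(y)=by+O(1)$. It follows that $\tau_n-b^{-1}\log\log n$ converges weakly to
a law with bounded density. The case $b\ne1$ was listed as open in \cite{GIM}.

\subsection{Heavier tails}

When \eqref{E} fails, Theorem \ref{coupling} is still available. We apply it
in the self-similar case. Moment formulas of the kind below are familiar from
the absorption times of self-similar Markov processes, see \cite{HaMi}.

\begin{proposition}\label{heavy}
Let $\bar F$ vary regularly with index $-\beta$, where $0<\beta<1$, and
suppose that $g(y)/(y\bar F(y))\to\alpha\in[0,\infty)$. Then
$\bar F(\log n)\,\tau_n$ converges weakly to a variable $\vartheta$ with
$$\me\vartheta^k=\frac{k!}{\prod_{j=1}^k\Psi(\beta j)},\qquad
\Psi(p):=\alpha p+\frac{\Gamma(1-\beta)\Gamma(1+p)}{\Gamma(1+p-\beta)}.$$
\end{proposition}
\begin{proof}
Start $Y$ at $y$. The process $Y^y_t:=Y_{t/\bar F(y)}/y$ solves
$$Y^y_t=1-L^y_t-\int_0^tg_y(Y^y_{t'})\,\diff t',\qquad
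L^y_t:=\frac{L_{t/\bar F(y)}}y,\quad g_y(z):=\frac{g(yz)}{y\bar F(y)}.$$
As $y\to\infty$, the monotone functions $g_y$ converge locally uniformly to
$\alpha(z^+)^{1-\beta}$. By the stable functional limit theorem, $L^y$
converges weakly in the Skorokhod space to the driftless subordinator
$\Sigma$ with L\'evy tail $w^{-\beta}$. Along $y=\log n$ we may realize this
convergence almost surely.

Since $Y^y\le1-L^y$, the integral terms are equi-Lipschitz on bounded time
intervals. Each of their limit points yields a solution of
$$Z_t=1-\Sigma_t-\alpha\int_0^t(Z_{t'}^+)^{1-\beta}\diff t'.$$
The solution is unique, because the drift is monotone and so the distance
between two solutions cannot increase. Hence $Y^y\to Z$. As $Z$ is strictly
decreasing, the passage times $\bar F(y)\widehat T_y$ converge to
$\vartheta:=\inf\{t:Z_t<0\}$. Theorem \ref{coupling} transfers the limit to
$\tau_n$.

For $p>0$, the process $(Z^+)^p$ decreases from $1$ to $0$. In state $z>0$
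its mean rate of decrease is
$$\alpha pz^{p-\beta}+\int_0^zp(z-w)^{p-1}w^{-\beta}\diff w
=\Psi(p)z^{p-\beta}.$$
Thus $\me\int_0^\vartheta Z_t^{p-\beta}\diff t=1/\Psi(p)$. By scaling, the
passage time from $z$ is distributed like $z^\beta\vartheta$. The Markov
property now gives
$$\me\vartheta^k=k\,\me\int_0^\vartheta(\vartheta-t)^{k-1}\diff t
=k\,\me\vartheta^{k-1}\,\me\int_0^\vartheta Z_t^{\beta(k-1)}\diff t
=\frac{k\,\me\vartheta^{k-1}}{\Psi(\beta k)}.\qedhere$$
\end{proof}

For $\alpha=0$ the moments are $k!/(\Gamma(1-\beta)^k\Gamma(1+k\beta))$, so
the limit is a Mittag-Leffler law. This covers every coalescent with dust and
such a tail $\bar F$, whether or not \eqref{GIMcond} holds. For $\alpha>0$ the
drift forces $\vartheta\le1/(\alpha\beta)$, so the limit is neither stable nor
Mittag-Leffler.

\vskip0.3cm\noindent
{\bf Example: four regimes.} Let $\Lambda$ agree with \eqref{family} on
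$(0,1/2]$, where $0<\gamma<1$, and let $\bar F(y)\sim y^{-\beta}$, where
$0<\beta<2$. Then $v(y)\sim y^{1-\gamma}/(1-\gamma)$, and
$V(s)\asymp s^\beta$ near $0$. Condition \eqref{E} holds iff $\gamma<\beta$.
The behaviour of $\tau_n$ is as follows.
\begin{itemize}
\item For $\gamma<\beta/(1+\beta)$, it converges after centering alone.
\item For $\beta/(1+\beta)\le\gamma<\beta$, it has a $\beta$-stable limit.
\item For $\gamma=\beta$, the variables $\tau_n/(\log n)^\beta$ have the
bounded limit of Proposition \ref{heavy}, with $\alpha=1/(1-\beta)$.
\item For $\gamma>\beta$, the variables $\tau_n/(\log n)^\beta$ have a
Mittag-Leffler limit.
\end{itemize}

For measures which satisfy neither \eqref{E} nor the hypotheses of
Proposition \ref{heavy}, we obtain only the reduction to $\widehat T_{\log n}$
given by Theorem \ref{coupling}.

\section{Appendix}

\paragraph{One-sided exponential moments.} The following form of the
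continuity theorem is standard. We include the proof because our variables
need not have uniformly bounded exponential moments of negative order.

\begin{lemma}\label{cont}
Suppose that $\me e^{zW_n}\to M(z)<\infty$ for every $z>0$, and that
$M(0+)=1$. Then $W_n$ converges weakly to a finite variable $W$, whose law is
determined by $\me e^{zW}=M(z)$, $z>0$.
\end{lemma}
\begin{proof}
The sequence $(e^{W_n})$ is tight on $[0,\infty)$, and each of its positive
powers is eventually uniformly integrable. So every weak limit point $U$
satisfies $\me U^z=M(z)$ for $z>0$. In particular, $\mmp(U>0)=M(0+)=1$. By
analytic continuation, $M$ determines $\me U^{1+it}$ for $t\in\mr$. This is
the Fourier transform of the finite measure $e^w\,\mmp(\log U\in\diff w)$.
Hence the limit point is unique, and $W_n$ converges weakly to $\log U$.
\end{proof}

\end{document}
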